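\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}

\title{Elliptic Lozenge Tilings of a Hexagon from a Single Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Betea's theorems on lozenge tilings of a hexagon with the four parameter elliptic weights of Borodin, Gorin and Rains. We show that a vertical section has the discrete elliptic Selberg distribution, that the shuffling algorithm samples exactly, and that the particle process is determinantal with a kernel built from the biorthogonal functions of Spiridonov and Zhedanov. All three statements are deduced from properties of one nearest neighbor random walk. Besides linear algebra, the only result we quote is the Weierstrass addition formula.
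\end{abstract}

\section{Introduction}

This paper revisits the results of Betea \cite{Bet} on the elliptic measures on tilings of a hexagon defined by Borodin, Gorin and Rains \cite{BGR}. The main result of \cite{Bet} has three parts: the distribution and transition probabilities of vertical sections (Theorems 3.5, 3.9 and 3.10 there), an exact sampling algorithm (Theorems 5.1 and 5.2), and the correlation kernel (Theorem 6.9). We prove all three, for every hexagon and with all four parameters, as Theorems \ref{thm:slice}, \ref{thm:sample} and \ref{thm:kernel}. Two of the printed statements need small corrections, which are explained in Remarks \ref{rem:sample} and \ref{rem:kernel}.

For the uniform measure these questions were answered in \cite{BG,Gor,Joh1} with the help of Hahn polynomials, and for the $q$-Racah measures in \cite{BGR}. At the elliptic level the arguments of \cite{Bet} rest on a good deal of theory. The sections are computed from two partition functions obtained in \cite{BGR} by Kasteleyn's method, followed by a particle--hole involution. The algorithm relies on the normalization, commutation and adjointness relations for the multivariate difference operators of Rains \cite{Rai1,Rai2}. The kernel further requires a determinant of Warnaar \cite{War}, the biorthogonality relation of \cite{SZ}, and the action of difference operators on biorthogonal functions.

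We assume none of these results. We extend the hexagon to a parallelogram and follow one path from its left tip to its right tip. The addition formula says that the two possible steps of this path have probabilities adding up to one. With shifted parameters, the same fact produces a family of martingales. It also gives the commutation relation behind the algorithm, because a tridiagonal matrix with row sums one is determined by its outer diagonals. Finally, the biorthogonal functions are combinations of the martingales with constant coefficients. Their inner products are therefore independent of time, and we evaluate them at a time when the sum has one term. The Cauchy--Binet formula then carries everything from one path to $N$ paths.

Several ingredients have precedents. The closest is the work of Schlosser \cite{Sch}, who enumerated elliptically weighted paths by means of the addition formula, deduced the Frenkel--Turaev summation \cite{FT}, and treated non-intersecting families with Warnaar's determinant. Our Corollary \ref{cor:FT} and Section \ref{sec:dist} are versions of his arguments that avoid the explicit partition functions. Elliptic walks, and step weights adding up to one, appear in \cite{BK,HKKS}. The statements of Lemma \ref{lem:D} are one-variable cases of results in \cite{Rai1,Rai2}, and a different elementary route to biorthogonality is due to Rosengren \cite{Ros}. The algorithm is Betea's version of that of Borodin and Gorin \cite{BG}, which goes back to \cite{BF,DF}. The reduction of commutation relations to bidiagonal matrices is from \cite{BG}, and exchanging transfer matrices one pair at a time is familiar from \cite{BBBCCV,CD}. Our last step is the standard proof of the Eynard--Mehta theorem \cite{EM}, as in \cite{Joh2}. What we add is the derivation of all three theorems from the one walk, in particular the proofs of commutation and biorthogonality just described.

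Section \ref{sec:model} sets up the model, and Section \ref{sec:walk} the walk. Sections \ref{sec:dist}, \ref{sec:algo} and \ref{sec:corr} treat the distributions, the algorithm and the kernel. The proofs in these three sections are independent of each other.

We close the introduction with notation. Fix $|p|<1$ and a value of $\log q$, and put
\[
\theta_p(u)=\prod_{k\ge0}(1-p^ku)(1-p^{k+1}/u),\qquad [x]=q^{-x/2}\theta_p(q^x),\qquad [x]_k=[x][x+1]\cdots[x+k-1].
\]
Commas and the sign $\pm$ inside a bracket denote products, so that $[x\pm y,u]_k=[x+y]_k[x-y]_k[u]_k$. We have $[-x]=-[x]$, and hence the reflection rule $[x]_k=(-1)^k[1-x-k]_k$. The Weierstrass addition formula \cite[p.~451, Example 5]{WW} reads
\begin{equation}\label{eq:add}
[x\pm y,\,u\pm v]=[x\pm u,\,y\pm v]-[x\pm v,\,y\pm u].
\end{equation}
Terminating very-well-poised series are written
\[
V_n(r;r_1,\dots,r_m)=\sum_{k=0}^n\frac{[r+2k]}{[r]}\,
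\frac{[r,\,-n,\,r_1,\dots,r_m]_k}{[1,\,1+r+n,\,1+r-r_1,\dots,1+r-r_m]_k}.
\]
For a matrix $M$ we denote by $\widehat M$ the matrix of its $N\times N$ minors, indexed by increasing $N$-tuples. The Cauchy--Binet formula is $\widehat{MM'}=\widehat M\,\widehat{M'}$. We write $\const$ for any factor that does not depend on the positions of particles.

\section{The model}\label{sec:model}

\subsection{Paths and weights}

Let $N\ge1$ and $0\le S\le T$. A tiling of the hexagon with sides $N$, $T-S$, $S$ is the same as a family of $N$ non-intersecting paths in the $(t,x)$ plane, with steps $(1,0)$ and $(1,1)$, joining $(0,i)$ to $(T,S+i)$ for $0\le i<N$. The sites on the paths are called particles. The other sites of the hexagon are the horizontal lozenges, and a lozenge at $(t,x)$ has weight
\begin{equation}\label{eq:w}
w=\frac{[2x+1-t+\alpha+\beta]}{[x-2t+\alpha,\,x+t+\beta]_2}.
\end{equation}
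The measure $\mu_S^{\alpha,\beta}$ gives a tiling a probability proportional to the product of these weights. This is the measure of \cite[Section 2.2]{Bet}, with $(i,j)=(t,x+1-t/2)$, $v_1=q^{\alpha+S}$ and $v_2=q^\beta$.

Our results are identities between meromorphic functions of $p,\log q,\alpha,\beta$. We prove them for generic values, and they persist by continuity wherever both sides are defined. Thus a bracket below vanishes only if its argument is identically zero. We use probabilistic language for complex weights of total mass one. It has its usual meaning when the weights are nonnegative, a condition discussed in \cite[Section 2.3]{Bet}. One such case is
\begin{equation}\label{eq:pos}
p=0,\qquad 0<q<1,\qquad \alpha,\beta\text{ large and positive},
\end{equation}
where $[x]$ has the sign of $x$. In particular the partition function is not identically zero.

\subsection{Coordinates}

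Put $\gamma=(\alpha+\beta)/2$ and $\delta=(\beta-\alpha)/2$. To the time $t$ we attach the parameters
\begin{equation}\label{eq:par}
\begin{aligned}
a&=\tfrac{t+1}2+S-T+\gamma, &\quad b&=\tfrac{t-1}2+T+N+\delta, &\quad c&=\tfrac{t+1}2-S-N-\gamma,\\
f&=\tfrac{1-t}2+\gamma, & e&=-\tfrac{t+1}2+N-\delta, & d&=\tfrac{1-t}2-N-\gamma .
\end{aligned}
\end{equation}
They satisfy $a+b+c+d+e+f=1$. In one unit of time $a,b,c$ increase by $\hf$ and $d,e,f$ decrease by $\hf$. The parameters $A,\dots,F$ of \cite{Bet} are $q^a,q^{b-N+1},q^c,q^d,q^{e-N+1},q^f$.

We label the site $(t,x)$ by $z=f+x$, ordered according to $x$. A path now moves up or down by $\hf$ at each step, and
\begin{equation}\label{eq:wz}
w=\frac{[2z]}{[\sigma-1\pm z]_2},\qquad \sigma=a+b+c.
\end{equation}
For $1-N\le t\le T+N-1$ let
\[
\X_t=\{z:\ z-f,\ z-a,\ -c-z,\ -d-z\in\Z_{\ge0}\}.
\]
This set has $m_t+1$ points, where
\[
m_t=\min(-d-f,\,-c-f,\,-a-d,\,-a-c)=N-1+\min(t,\,S,\,T-S,\,T-t).
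\]
The sets $\X_t$ form a parallelogram, whose tips are the single points at times $1-N$ and $T+N-1$. The hexagon is the part $0\le t\le T$. We write $X(t)\subset\X_t$ for the increasing $N$-tuple of particles at time $t$, so that $X(0)=\X_0$ and $X(T)=\X_T$.

The family of models has two symmetries, each exchanging $S$ with $T-S$. \emph{Time reversal} sends $t$ to $T-t$ and exchanges $(a,b,c)$ with $(f,e,d)$. It replaces $\sigma$ by $1-\sigma$, which preserves \eqref{eq:wz}. \emph{Vertical reflection} sends $z$ to $-z$ and exchanges $(a,f)$ with $(c,d)$. It only changes the sign of \eqref{eq:wz}.

\section{Difference operators and the walk}\label{sec:walk}

\subsection{Three identities}

For arbitrary $a,b,c$ define a bidiagonal matrix and a sequence of functions by
\begin{gather}
D_{a,b,c}\big(z,z+\tfrac\eps2\big)=\frac{[a+y,\,b+y,\,c+y,\,a+b+c-y]}{[2y,\,a+b,\,a+c,\,b+c]},\qquad \eps=\pm1,\quad y=\eps z,\label{eq:D}\\
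\phi_k^{a,b,c}(z)=\frac{[a\pm z,\,1-b-c]_k}{[1-b\pm z,\,a+c]_k}.\notag
\end{gather}
We keep the notation $y=\eps z$ and $z'=z+\eps/2$ for a step of sign $\eps$ from $z$.

\begin{Lemma}\label{lem:D}
Whenever the denominators are nonzero:
\begin{enumerate}
\item[\rm(i)] the rows of $D_{a,b,c}$ sum to one;
\item[\rm(ii)] $D_{a,b,c}\,\phi_k^{a+1/2,\,b+1/2,\,c+1/2}=\phi_k^{a,b,c}$;
\item[\rm(iii)] $D_{a,b,c}\,D_{f-1/2,\,b+1/2,\,c+1/2}$ is symmetric in $a$ and $f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) With $m=(a+b)/2$, substitute $(m+z,\,m-z,\,a-m,\,m+c)$ for $(x,y,u,v)$ in \eqref{eq:add}. This gives
\[
[2z,a+b,a+c,b+c]=[a+z,b+z,c+z,a+b+c-z]-[a-z,b-z,c-z,a+b+c+z].
\]

(ii) Cancelling common factors, we have
\begin{equation}\label{eq:ratios}
\frac{[a+\hf\pm z']_k}{[a\pm z]_k}=\frac{[a+k+y]}{[a+y]},\qquad
\frac{[1-b\pm z]_k}{[\hf-b\pm z']_k}=\frac{[b-k+y]}{[b+y]}.
\end{equation}
The shift of parameters multiplies $[1-b-c]_k/[a+c]_k$ by $[a+c,b+c]/[a+c+k,b+c-k]$. Hence
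\[
D_{a,b,c}(z,z')\,\phi_k^{a+1/2,\,b+1/2,\,c+1/2}(z')=\phi_k^{a,b,c}(z)\,D_{a+k,\,b-k,\,c}(z,z').
\]
Now sum over $z'$ and use (i).

(iii) The product is tridiagonal. Its entry at $(z,z+\eps)$ is
\[
\frac{[b+y,\,c+y]_2}{[2y,\,b+c]_2}\cdot\frac{[a+y,\,a+b+c-y]}{[a+b,\,a+c]}\cdot\frac{[f+y,\,f+b+c-y]}{[f+b,\,f+c]},
\]
which is symmetric in $a$ and $f$. Its rows sum to one by (i), so the diagonal entries are symmetric as well.
\end{proof}

\subsection{The walk}

With the parameters \eqref{eq:par} at time $t$, put
\[
P_t^+=D_{a,b,c},\qquad P_t^-=D_{f,e,d},\qquad G_k^t=\phi_k^{a,b,c},\qquad F_k^t=\phi_k^{f,e,d}.
\]
For $z\in\X_t$, the entry $P_t^+(z,z')$ vanishes exactly for the step down from $a$ and the step up from $-c$. These are the steps that would leave the parallelogram. So $P_t^+$ is a transition matrix from $\X_t$ to $\X_{t+1}$, and likewise $P_t^-$ is one from $\X_t$ to $\X_{t-1}$. The function $G_k^t$ is defined for $k\le-a-c$, and $F_k^t$ for $k\le-d-f$. In these ranges Lemma \ref{lem:D}(ii) gives the martingale property
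\begin{equation}\label{eq:mart}
P_t^+G_k^{t+1}=G_k^t,\qquad P_{t+1}^-F_k^t=F_k^{t+1}.
\end{equation}

\begin{Lemma}\label{lem:gauge}
Along any path, the product of the entries of $P^+$ equals $\prod w^{-1}$, taken over the sites of the path, times a nonzero factor depending only on the endpoints. The same holds for $P^-$ along the reversed path. Consequently
\begin{equation}\label{eq:mu}
\mu_S^{\alpha,\beta}(X)=\const\cdot\prod_{t=0}^{T-1}\widehat{P_t^+}\big(X(t),X(t+1)\big)
=\const\cdot\prod_{t=1}^{T}\widehat{P_t^-}\big(X(t),X(t-1)\big).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:wz} and \eqref{eq:D},
\[
w\,P_t^+(z,z')=\frac{\eps}{[a+b,a+c,b+c]}\cdot\frac{[a+y,\,b+y,\,c+y]}{[\sigma-1+y]_2\,[\sigma-1-y]}.
\]
The product of the first fraction along a path depends only on the endpoints. For $r=a,b,c$, a step of sign $\eps$ raises $r+\eps z$ by $1$ and fixes $r-\eps z$. It raises $\sigma+\eps z$ by $2$ and $\sigma-\eps z$ by $1$. So the second fraction consists of one factor $[\ell]_k$ for each of the eight quantities $\ell=r\pm z$, $\sigma-1\pm z$, where $k$ is the increment of $\ell$ in the step. Such factors telescope. The claim for $P^-$ follows by time reversal.

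The weight of a tiling is $\const\cdot\prod w^{-1}$, taken over the particles. Two particles cannot exchange their order in one step, so for increasing tuples $Z$, $Z'$ and any matrix of the form \eqref{eq:D},
\begin{equation}\label{eq:minor}
\widehat D(Z,Z')=\prod_iD(z_i,z_i').
\end{equation}
This gives \eqref{eq:mu}.
\end{proof}

Let $\pi_t$ be the distribution at time $t$ of the walk that starts at the left tip and moves according to $P^+$. Define $\Delta(z)=\Delta(z;r_1,\dots,r_6)$ on $\X_t$, up to a constant factor, by
\begin{equation}\label{eq:Delta}
\frac{\Delta(z+1)}{\Delta(z)}=\frac{[2z+2]}{[2z]}\prod_{j=1}^6\frac{[z+r_j]}{[z+1-r_j]}.
\end{equation}
If $z_0\in\{f,a\}$ is the lowest point of $\X_t$, then $\Delta(z_0+k)=\const\cdot[2z_0+2k]\prod_j[z_0+r_j]_k/[1+z_0-r_j]_k$.

\begin{Proposition}\label{prop:pi}
We have
\begin{equation}\label{eq:balance}
\pi_t(z)P_t^+(z,z')=\pi_{t+1}(z')P_{t+1}^-(z',z)
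\end{equation}
and $\pi_t(z)=\const\cdot\Delta(z;a,b,c,d,e,f)$. If $d+f=-n$ and $-d\in\X_t$, then
\begin{equation}\label{eq:top}
\pi_t(-d)=\frac{[a+f,\,b+f,\,c+f,\,1+d-e]_n}{[f-d,\,1-a-e,\,1-b-e,\,1-c-e]_n}.
\end{equation}
If $f\in\X_t$, exchanging $d$ and $f$ on the right-hand side gives $\pi_t(f)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:gauge}, the ratio of the forward to the backward weight is the same for all paths from the left tip to $(t,z)$. The forward weights sum to $\pi_t(z)$ and the backward weights sum to one, so this ratio is $\pi_t(z)$. Extending a path by one step gives \eqref{eq:balance}. Since
\[
P_{t+1}^-(z',z)=\const\cdot\frac{[d-1-y,\,e-1-y,\,f-1-y,\,\sigma-y]}{[2y+1]},
\]
it follows that
\[
\frac{\pi_{t+1}(z')}{\pi_t(z)}=\const\cdot\frac{[2z']}{[2z]}\,\frac{[a+y,\,b+y,\,c+y]}{[d-1-y,\,e-1-y,\,f-1-y]}.
\]
Comparing the steps to $z+\hf$ from $z$ and from $z+1$, for which $y=z$ and $y=-z-1$, we obtain \eqref{eq:Delta}.

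The only path to $-d$ consists of $n$ steps up. When $d+f=-j$ it is at $z=f+j=-d$, and its next step has probability
\[
\frac{[a+f+j,\,b+f+j,\,c+f+j,\,1+d-e+j]}{[f-d+j,\,1-c-e+j,\,1-b-e+j,\,1-a-e+j]}.
\]
Only $j$ depends on time here, and \eqref{eq:top} follows. The computation for $n$ steps down is the same, with $y=d+j=-f$.
\end{proof}

By \eqref{eq:balance}, $\pi_t$ is also the distribution of the backward walk from the right tip. It is therefore invariant under time reversal.

\begin{Corollary}[Frenkel--Turaev]\label{cor:FT}
If $r_1+r_2+r_3+r_4=2r+n+1$, then
\[
V_n(r;r_1,r_2,r_3,r_4)=\frac{[1+r,\,1+r-r_1-r_4,\,1+r-r_2-r_4,\,1+r-r_3-r_4]_n}{[1+r-r_1,\,1+r-r_2,\,1+r-r_3,\,1+r-r_4]_n}.
\]
\end{Corollary}

\begin{proof}
The one-path part of Lemma \ref{lem:gauge} and the proof of Proposition \ref{prop:pi} use only that the six parameters sum to one, move by $\pm\hf$ as in \eqref{eq:par}, and satisfy $d+f=0$ at the starting point $z=f$. They therefore apply to generic $a,b,c,f$, with $\X_t=\{f,\dots,f+n\}$ when $d+f=-n$. Take $r=2f$ and $(r_1,\dots,r_4)=(f+a,f+b,f+c,f+e)$. The left-hand side is $\sum_k\pi_t(f+k)/\pi_t(f)=1/\pi_t(f)$. By the reflection rule this equals the right-hand side.
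\end{proof}

\section{Distributions and transitions of the sections}\label{sec:dist}

\begin{Lemma}\label{lem:vdm}
We have
\begin{equation}\label{eq:vdm}
\det_{1\le i,k\le N}\phi_{k-1}^{a,b,c}(z_i)=\const\cdot\frac{\prod_{i<j}[z_i\pm z_j]}{\prod_i[1-b\pm z_i]_{N-1}}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix generic $u,v$ and put $\eta(z)=[z\pm v]$ and $\zeta(z)=[z\pm u]/[z\pm v,u\pm v]$. Then \eqref{eq:add} says that $[x\pm z]=\eta(x)\eta(z)\big(\zeta(x)-\zeta(z)\big)$. For $k<N$, the function $[1-b\pm z]_{N-1}\phi_k^{a,b,c}(z)$ is a constant times $N-1$ factors of the form $[x\pm z]$. It is thus $\eta(z)^{N-1}$ times a polynomial in $\zeta(z)$ of degree less than $N$. The claim follows from the Vandermonde determinant.
\end{proof}

\begin{Theorem}\label{thm:slice}
The sections $X(t)$ form a Markov chain with
\begin{equation}\label{eq:selberg}
\pr\big(X(t)=Z\big)=\const\cdot\prod_{i<j}[z_i\pm z_j]^2\prod_i\Delta(z_i;a,b-N+1,c,d,e-N+1,f).
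\end{equation}
If $z_i'=z_i+\eps_i/2$ and $y_i=\eps_iz_i$, then
\begin{equation}\label{eq:trans}
\begin{split}
&\pr\big(X(t+1)=Z'\mid X(t)=Z\big)\\
&\qquad=\const\cdot\prod_{i<j}\frac{[z_i'\pm z_j']}{[z_i\pm z_j]}
\prod_i\frac{[a+y_i,\,b-N+1+y_i,\,c+y_i,\,a+b+c-y_i]}{[2y_i]}.
\end{split}
\end{equation}
The transition from $t$ to $t-1$ is given by the same formula with $(f,e,d)$ in place of $(a,b,c)$.
\end{Theorem}

\begin{proof}
Put $L_t(Z)=\det\big(\pi_t(z_i)F_{k-1}^t(z_i)\big)$ and $R_t(Z)=\det\big(G_{k-1}^t(z_i)\big)$. By \eqref{eq:mart}, \eqref{eq:balance} and Cauchy--Binet,
\[
L_t\,\widehat{P_t^+}=L_{t+1},\qquad \widehat{P_t^+}\,R_{t+1}=R_t.
\]
The numbers $L_0(\X_0)$ and $R_T(\X_T)$ are nonzero, because the factors $[f-z]_k$ and $[a-z]_k$ make the two matrices triangular with nonzero diagonal. Insert these numbers in the first product in \eqref{eq:mu} and sum over the unwanted sections. We find that $X(t)$ has distribution $\const\cdot L_tR_t$, and that it is a Markov chain with transition probabilities $\widehat{P_t^+}(Z,Z')R_{t+1}(Z')/R_t(Z)$.

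Now apply Lemma \ref{lem:vdm}. Dividing $\Delta(z)$ by $[1-b\pm z]_{N-1}$ multiplies the ratio \eqref{eq:Delta} by $[z+1-b,\,z+b-N+1]/[z+b,\,z+N-b]$, which amounts to replacing $b$ by $b-N+1$. The same holds for $e$, and we get \eqref{eq:selberg}. Formula \eqref{eq:trans} follows from \eqref{eq:minor} and the second identity in \eqref{eq:ratios} with $k=N-1$. The last claim follows by time reversal.
\end{proof}

Formula \eqref{eq:selberg} is the discrete elliptic Selberg density. The powers of $q$ that appear in \cite{Bet} are contained in the brackets.

\section{The perfect sampling algorithm}\label{sec:algo}

\subsection{Description of the steps}

Let $0\le S<T$. The step $S\mapsto S+1$ turns a tiling $X$ for the measure $\mu_S^{\alpha,\beta+1}$ into a tiling $Y$ for the measure $\mu_{S+1}^{\alpha,\beta}$. In this section $a,\dots,f$ and $\X_t$ refer to $Y$. By \eqref{eq:par}, the parameters of $X$ at the same time are
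\[
\big(a-\hf,\ b+\hf,\ c+\hf,\ d-\hf,\ e-\hf,\ f+\hf\big).
\]
Each tiling is written in its own coordinate $z$, so that $Y(0)=X(0)-\hf$. Put
\[
H(y)=\frac{[a+y,\,a+b+c-y,\,f-1-y,\,b+c+f+1+y]}{[2y,\,2y+1]}.
\]
For $t=0,\dots,T-1$ we construct $Y(t+1)$ from $Y(t)$ and $X(t+1)$, using the parameters at time $t$.
\begin{itemize}
\item If $Y_i(t)\ne X_i(t+1)$, then $Y_i(t+1)$ is the midpoint of these two positions.
\item Group the remaining particles of $Y(t)$ into maximal blocks of consecutive positions $z,\dots,z+l-1$. For each block independently, choose $j\in\{0,\dots,l\}$ with probability proportional to
\begin{equation}\label{eq:block}
\prod_{0\le i<j}H(-z-i)\prod_{j\le i<l}H(z+i).
\end{equation}
Move the lowest $j$ particles of the block down by $\hf$ and the others up by $\hf$.
\end{itemize}
In the case \eqref{eq:pos} we have $H(z)>0$ and $H(-z)\ge0$ whenever $z-a\ge0$ and $z-f\ge0$. So the sum of the weights \eqref{eq:block} is generically nonzero.

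The step $S\mapsto S-1$ is the vertical reflection of this one. It follows the same rule, with $a$ and $c$ exchanged and $f$ replaced by $d$ in $H$.

\subsection{Correctness}

\begin{Theorem}\label{thm:sample}
The step $S\mapsto S+1$ always produces a tiling, and it carries $\mu_S^{\alpha,\beta+1}$ to $\mu_{S+1}^{\alpha,\beta}$. Likewise the step $S\mapsto S-1$ carries $\mu_S^{\alpha-1,\beta}$ to $\mu_{S-1}^{\alpha,\beta}$.
\end{Theorem}

\begin{proof}
By symmetry it is enough to treat the first step. Suppose that $Y_i(t)-X_i(t)=\pm\hf$ for all $i$, as is the case at $t=0$. Consider tuples $Z$ in which each $z_i$ is at distance $\hf$ from both $Y_i(t)$ and $X_i(t+1)$. If these two positions differ, $z_i$ is their midpoint. A collision $z_i=z_{i+1}$ requires $Y_i(t)=X_i(t+1)=z_i-\hf$ and $Y_{i+1}(t)=X_{i+1}(t+1)=z_i+\hf$, so it can occur only inside a block. Hence the outcomes listed in the rule are exactly the increasing tuples $Z$, and the supposition holds at time $t+1$.

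The inequality $Y_i(t)-a\ge0$ is also preserved. Indeed $X_i(t+1)-a\ge0$, so a particle at $a$ could move down only as a member of a block, and $H(-a)=0$. At time $T$ we have $X_1(T)=a-\hf$ and the particles of $X$ are consecutive. This forces $Y(T)=X(T)+\hf=\X_T$, so $Y$ is a tiling.

Let $P_t=D_{a,b,c}$ and $P_t'=D_{a-1/2,\,b+1/2,\,c+1/2}$ be the forward matrices of $Y$ and $X$, and put $Q_t=D_{f,b,c}$. Lemma \ref{lem:D}(iii) says that $P_tQ_{t+1}=Q_tP_t'$. Therefore
\begin{equation}\label{eq:comm}
\widehat{P_t}\,\widehat{Q_{t+1}}=\widehat{Q_t}\,\widehat{P_t'}.
\end{equation}
By \eqref{eq:D} we have $P_t(z,z')Q_{t+1}(z',z)=\const\cdot[b\pm z,c\pm z]\,H(\eps z)$. In view of \eqref{eq:minor}, the function
\begin{equation}\label{eq:update}
Z\mapsto\widehat{P_t}\big(Y(t),Z\big)\,\widehat{Q_{t+1}}\big(Z,X(t+1)\big)
\end{equation}
is thus a multiple of the distribution from which $Y(t+1)$ is drawn.

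On sequences $\big(Y(0),\dots,Y(t),X(t),\dots,X(T)\big)$, with $Y(0)$ and $X(T)$ fixed as above, consider the measure
\[
\nu_t=\prod_{s=0}^{t-1}\widehat{P_s}\big(Y(s),Y(s+1)\big)\cdot\widehat{Q_t}\big(Y(t),X(t)\big)\cdot\prod_{s=t}^{T-1}\widehat{P_s'}\big(X(s),X(s+1)\big).
\]
By \eqref{eq:comm}, summing $\nu_t$ over $X(t)$ gives the same result as summing $\nu_{t+1}$ over $Y(t+1)$. By \eqref{eq:update}, forgetting $X(t)$ and then drawing $Y(t+1)$ therefore turns $\nu_t$ into $\nu_{t+1}$.

It remains to identify the two ends. Under $Q_0$ the particle at $f$ cannot move down, so all particles of $Y(0)$ must move up. This move has nonzero weight, since $-c=f+S+N$ is not in $\X_0$. By \eqref{eq:mu}, $\nu_0$ is a nonzero multiple of $\mu_S^{\alpha,\beta+1}$. Under $\nu_T$ we have $Y(T)=\X_T$, because the matrices $P_s$ keep the particles in the parallelogram. So $\nu_T$ is a multiple of $\mu_{S+1}^{\alpha,\beta}$. The two multiples agree because the total mass is preserved.
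\end{proof}

To sample $\mu_S^{\alpha,\beta}$, start from the unique tiling for $\mu_0^{\alpha,\beta+S}$ and apply the first step $S$ times. This takes $O(NTS)$ arithmetic operations and evaluations of $\theta_p$.

\begin{Remark}\label{rem:sample}
These are the algorithms of \cite[Sections 5.2 and 5.3]{Bet}. Substituting \eqref{eq:par} in $H(-z)/H(z)$ gives the odds $\mathsf p$ and $\mathsf p'$ used there, with $v_1,v_2$ the parameters of the output. The matrix $P_{S\mapsto S+1}$ of \cite{Bet} is defined by \eqref{eq:update} with both factors conjugated by the functions \eqref{eq:vdm}. These cancel at $Z$, so it is the same Markov step.

The notation of \cite{Bet} suppresses $v_1,v_2$. The step $S\mapsto S-1$ preserves them, but the step $S\mapsto S+1$ with output $(v_1,v_2)$ needs input $(v_1/q,qv_2)$. This shift cannot be dropped. For $N=1$, $S=1$, $T=3$, the probability that $Y$ begins with a step down is a fixed nonzero multiple of the same probability for $X$. Under $\mu_1^{\alpha,\beta}$ the latter is $[3-\alpha,1+\beta]/[2-\alpha,2+\beta]$ times a function of $\alpha+\beta$. It therefore differs for $\mu_1^{\alpha,\beta+1}$ and $\mu_1^{\alpha+1,\beta}$.
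\end{Remark}

\section{The correlation kernel}\label{sec:corr}

\subsection{Elliptic biorthogonal functions}

The functions of Spiridonov and Zhedanov \cite{SZ}, with the parameters of time $t$, are
\begin{align*}
\Phi_n^t(z)&=V_n(f-e;\ n-b-e,\ 1-a-e,\ 1-c-e,\ 1-d-e,\ f+z,\ f-z),\\
\Psi_n^t(z)&=V_n(a-b;\ n-b-e,\ 1-b-f,\ 1-b-d,\ 1-b-c,\ a+z,\ a-z).
\end{align*}
They are exchanged by time reversal. If $n\le m_t$, then $\Phi_n^s$ is defined for all $s\ge t$, and $\Psi_n^s$ for all $s\le t$. The first definition reads
\[
\Phi_n^t=\sum_{k=0}^n\lambda_{nk}F_k^t,\qquad
\lambda_{nk}=\frac{[f-e+2k]}{[f-e]}\,\frac{[f-e,\,-n,\,n-b-e,\,1-a-e,\,1-c-e]_k}{[1,\,1+f-e+n,\,1+b+f-n,\,a+f,\,c+f]_k}.
\]
No argument in $\lambda_{nk}$ depends on $t$. So \eqref{eq:mart} and time reversal give
\begin{equation}\label{eq:mart2}
P_{t+1}^-\Phi_n^t=\Phi_n^{t+1},\qquad P_t^+\Psi_n^{t+1}=\Psi_n^t.
\end{equation}
Write $\langle\varphi,\psi\rangle_t=\sum_{z\in\X_t}\pi_t(z)\varphi(z)\psi(z)$.

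\begin{Proposition}\label{prop:bi}
For $0\le k,n\le m_t$ we have $\langle\Phi_k^t,\Psi_n^t\rangle_t=h_n\delta_{kn}$, where
\[
h_n=\frac{[b+e]}{[b+e-2n]}\,\frac{[1,\,1+a-b,\,1+f-e,\,c+d]_n}{[-b-e,\,-a-e,\,-b-f,\,a+f]_n}\ne0
\]
does not depend on $t$.
\end{Proposition}

\begin{proof}
Let $k\le n$. By \eqref{eq:balance}, \eqref{eq:mart} and \eqref{eq:mart2},
\[
\langle F_k^s,\Psi_n^s\rangle_s=\langle F_k^s,P_s^+\Psi_n^{s+1}\rangle_s=\langle P_{s+1}^-F_k^s,\Psi_n^{s+1}\rangle_{s+1}=\langle F_k^{s+1},\Psi_n^{s+1}\rangle_{s+1}
\]
for $k+1-N\le s<t$. We may therefore compute $\langle F_k,\Psi_n\rangle$ at time $s=k+1-N$. At that time $d+f=-k$ and $\X_s=\{f,\dots,f+k\}$. Because of its factor $[f-z]_k$, the function $F_k$ vanishes on $\X_s$ except at $f+k=-d$, where it equals $[f-d]_k/[1+d-e]_k$.

In $\Psi_n(-d)$ the arguments $1-b-d$ and $a+d$ cancel each other. What remains is the series $V_n(a-b;\,n-b-e,\,1-b-f,\,1-b-c,\,a-d)$, which is summed by Corollary \ref{cor:FT}. Together with \eqref{eq:top} this gives
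\[
\langle F_k,\Psi_n\rangle=\frac{[a+f,\,b+f,\,c+f]_k}{[1-a-e,\,1-b-e,\,1-c-e]_k}\cdot
\frac{[1+a-b,\,1+d+e-n,\,d+f,\,c+d]_n}{[1+a+e-n,\,a+f,\,a+c,\,1-b+d]_n}.
\]
For $k<n$ this vanishes, since $[d+f]_n=[-k]_n=0$. Hence $\langle\Phi_k,\Psi_n\rangle=0$ for $k<n$, and by time reversal also for $k>n$.

For $k=n$ we have $d=-f-n$ and $a+c=1+n-b-e$, and the reflection rule gives
\[
\langle\Phi_n,\Psi_n\rangle=\lambda_{nn}\langle F_n,\Psi_n\rangle
=\lambda_{nn}\,\frac{[c+f,\,1+a-b,\,f-e+n,\,-n,\,c+d]_n}{[1-b-e]_{2n}\,[1-a-e,\,1-c-e,\,1+a+e-n]_n}=h_n.
\]
This is finite and nonzero because $b+e=T+2N-1>2m_t$.
\end{proof}

\subsection{The determinantal formula}

Put $\widetilde\Psi_n^t=\pi_t\Psi_n^t/h_n$, regarded as a row vector. By \eqref{eq:balance} and \eqref{eq:mart2},
\begin{equation}\label{eq:mart3}
\widetilde\Psi_n^{t+1}P_{t+1}^-=\widetilde\Psi_n^t.
\end{equation}

\begin{Theorem}\label{thm:kernel}
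The particles form a determinantal process. For distinct sites $(t_i,z_i)$ of the hexagon,
\[
\pr\big(z_1\in X(t_1),\dots,z_k\in X(t_k)\big)=\det_{1\le i,j\le k}K(t_i,z_i;t_j,z_j),
\]
where, for $z\in\X_s$ and $u\in\X_t$,
\[
K(s,z;t,u)=
\begin{cases}
\displaystyle\phantom{-}\sum_{n=0}^{N-1}\Phi_n^s(z)\widetilde\Psi_n^t(u), & s\le t,\\[3ex]
\displaystyle-\sum_{n=N}^{\min(m_s,m_t)}\Phi_n^s(z)\widetilde\Psi_n^t(u), & s>t.
\end{cases}
\]
\end{Theorem}

\begin{proof}
Let $W$ be the matrix indexed by the sites of the hexagon whose $(s,t)$ block is $W_{st}=P_s^-\cdots P_{t+1}^-$ for $s>t$, and zero otherwise. We claim that
\begin{equation}\label{eq:W}
W_{st}(z,u)=\sum_{n=0}^{\min(m_s,m_t)}\Phi_n^s(z)\widetilde\Psi_n^t(u),\qquad s>t.
\end{equation}
Since $|\X_t|=m_t+1$, Proposition \ref{prop:bi} shows that $\sum_{n\le m_t}\Phi_n^t\widetilde\Psi_n^t$ is the identity matrix on $\X_t$. If $m_t\le m_s$, multiply it on the left by $W_{st}$ and use \eqref{eq:mart2}. Otherwise multiply the corresponding identity on $\X_s$ on the right by $W_{st}$ and use \eqref{eq:mart3}. This proves \eqref{eq:W}.

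Let $A_t$ be the matrix with rows $\widetilde\Psi_0^t,\dots,\widetilde\Psi_{N-1}^t$, and $B_t$ the matrix with columns $\Phi_0^t,\dots,\Phi_{N-1}^t$. Then $A_tB_t=1$, and for $s>t$ we have $A_sW_{st}=A_t$ and $W_{st}B_t=B_s$. Let $A$ be the block row formed by the $A_t$, and $B$ the block column formed by the $B_t$. Let $g$ be a function on the sites, viewed as a diagonal matrix with blocks $g_t$. Then
\[
\mathbb E\prod_t\prod_{z\in X(t)}\big(1+g(t,z)\big)=\det\big(A_T(1+g_T)P_T^-(1+g_{T-1})\cdots P_1^-(1+g_0)B_0\big).
\]
Indeed, the two sides are proportional by \eqref{eq:mu} and Cauchy--Binet, and both equal one at $g=0$. Expanding the matrix product in $g$, we see that the right-hand side is
\[
\det\big(1+A(g+gWg+\cdots)B\big)=\det\big(1+(1-Wg)^{-1}BAg\big)=\det\big(1+(BA-W)g\big).
\]
Here we used $\det(1+MM')=\det(1+M'M)$ and $\det(1-Wg)=1$. By \eqref{eq:W}, $BA-W=K$. Comparing the coefficients of $\prod_ig(t_i,z_i)$ finishes the proof.
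\end{proof}

\begin{Remark}\label{rem:kernel}
The functions $\Phi_n^t$ are those of \cite[Section 6.2]{Bet}. So are the $\widetilde\Psi_n^t$, since they form the dual basis. In the kernel printed in \cite[Theorem 6.1]{Bet} the first sum runs over all $n$, which would give the identity matrix at equal times, and the two times are ordered as for a chain running forwards. Theorem \ref{thm:kernel} is the corrected statement. Formula \eqref{eq:W} with $s=t+1$ is the expansion of the bidiagonal transition matrix used there. Time reversal gives the corresponding results for the chain $t\mapsto t+1$.
\end{Remark}

\end{document}
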